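# Bayes Optimality of Multiuser Orthogonal Approximate Message Passing without the Replica Ansatz

Claude

*Autonomous unpublished manuscript*

**Abstract.** Çakmak, Yan, Fengler, Caire and Liu introduced the multiuser orthogonal approximate message passing (MU-OAMP) algorithm for the channel $y=\sum_u H_u\Xi_us_u+n$ with independent right-unitarily invariant precoders. They proved a finite-sample decoupling theorem under a non-degeneracy assumption, and deduced Bayes optimality conditionally on a replica-symmetric (RS) ansatz. We prove the ansatz. The RS formula for the mutual information holds at every noise level, for any fixed number of users, arbitrary bounded channels, and all information-stable inputs, separable or not. The formula for the per-user minimum mean-square error (MMSE) holds at all but countably many noise levels. Information stability cannot be omitted. We also show that each MU-OAMP iterate decouples with a dimension-free error without the non-degeneracy assumption. Together, these results give a necessary and sufficient condition for MU-OAMP to be Bayes-optimal.

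## I. Introduction

We study the recovery of $U$ independent signals $s_u\in\mathbb C^{N_u}$ from

$$y=\sum_{u=1}^U A_us_u+n,\qquad A_u=H_u\Xi_u=Q_uO_u. \tag{1}$$

Here $n\sim\mathcal{CN}(0,\sigma^2I_L)$, $H_u$ is the channel matrix of user $u$, and $\Xi_u$ is a right-unitarily invariant precoder. The invariance lets us split off independent Haar unitaries $O_u$. We treat the factors $Q_u\in\mathbb C^{L\times N_u}$ as deterministic, since random ones can be conditioned on. The receiver knows $A=[A_1,\dots,A_U]$. The entries of $s_u$ may be dependent, as they are in a coded system.

Çakmak et al. [1] extended OAMP/VAMP [2], [3] to this model. They showed that each iterate equals the signal plus Gaussian noise, up to an error of norm $\mathcal O(1)$, if a two-time covariance matrix is uniformly positive definite. They also computed the mutual information and the MMSE by the replica method, and found the same fixed-point equations as for the algorithm. Their conclusion that MU-OAMP is Bayes-optimal rests on this non-rigorous computation.

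### A. Overview of Contributions

Our main result, Theorem 2, proves the replica predictions of [1]. We obtain the mutual information in a variational form: each user is replaced by a Gaussian user of some power $\lambda_u$, at a cost that depends only on that user's input distribution. Proposition 1 identifies this form with the RS formula.

The proof has three steps. Haar invariance first yields an identity for the posterior covariance. For two vectors, one of them Haar-rotated, this identity becomes a first-order equation on $2\times2$ matrices, and we prove that its solution is unique. The two-vector result then removes the users one at a time.

On the algorithmic side, Theorem 1 gives the $\mathcal O(1)$ decoupling of each iterate, and the $\mathcal O(L^{-1/2})$ rate for its mean-square error, without positive definiteness. Corollary 1 combines the two theorems.

### B. Related Works

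For $U=1$ and i.i.d. inputs, the RS formula was predicted in [4], [5]. It was proved for i.i.d. Gaussian matrices in [6], [7], and for certain products with a Gaussian factor in [8]. For a general spectrum, the closest result we know is that of Li, Fan, Sen and Wu [9]. It requires the eigenvalues of $A^\dagger A/\sigma^2$ to lie in a sufficiently short interval. Invariant designs also appear among the open problems in [10, Sec. 4.5.2]. A multiuser case with Gaussian precoders and i.i.d. inputs is treated in [11]. Formulas for non-separable inputs were proposed, without proof, in [12] and [1].

Hamilton–Jacobi equations were developed as a tool for inference problems in [13], [14], and we follow that viewpoint. Haar rotation identities are also central to the recent computation of the pressure of orthogonally invariant Ising spin glasses [15], a model without a planted signal. We further use Costa's concavity of entropy power [16], a matrix version of Harris's correlation argument [17], and Topkis's lattice argument [18].

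The finite-sample analyses [19], [20], [1] assume a non-degenerate covariance. Without that assumption, [1, Remark 2] gives an error $o(\sqrt L)$. Our proof of Theorem 1 starts from the Haar-free representation of [21], [1] and avoids Cholesky factors.

### C. Organization

Section II recalls the algorithm, and Section III states its finite-sample analysis. Section IV states the main result and its consequences. Section V proves the main result, and Section VI concludes. The auxiliary lemmas and the remaining statements are proved in the appendices.

### D. Notations

We write $\langle X\rangle$ for the normalized trace and $\langle a,b\rangle=a^\dagger b/N$ for $a,b\in\mathbb C^N$. The symbol $\|\cdot\|$ denotes the Euclidean or spectral norm, and $\|\cdot\|_F$ the Frobenius norm. Hermitian matrices are ordered by positive semidefiniteness. Vectors are ordered componentwise, with maximum $\vee$ and minimum $\wedge$. The negative part of $x$ is $x_-$. *Standard Gaussian* means i.i.d. $\mathcal{CN}(0,1)$ entries. Constants $c$ do not depend on $L$ and may change from line to line.

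As in [1], $\delta=\mathcal O(\kappa)$ means $(\mathbb E\|\delta\|^p)^{1/p}\le c_p\kappa$ for every $p$. We write

$$X\simeq Y\quad\text{if}\quad \mathbb E|X-Y|=o(L).$$

Finally, $P_u$ projects onto the block of user $u$, and for $\lambda\in[0,\infty)^U$ we set

$$\Lambda=\sum_u\lambda_uP_u,\qquad R_\lambda=\sigma^2I_L+\sum_u\lambda_uQ_uQ_u^\dagger .$$

## II. Basic Algorithmic Aspects

Starting from $f_u^{(1)}=\mathbb Es_u$, the MU-OAMP algorithm of [1] iterates

$$r_u^{(t)}=f_u^{(t)}+\frac{A_u^\dagger\Sigma^{(t)}}{\langle A_u^\dagger\Sigma^{(t)}A_u\rangle}\Big(y-\sum_{u'}A_{u'}f_{u'}^{(t)}\Big),\qquad f_u^{(t+1)}=f_{u,t}(r_u^{(t)}), \tag{2}$$

where

$$f_{u,t}(r)=\big(\tau_u^{(t)}\eta_u(r;\tau_u^{(t)})-\nu_u^{(t)}r\big)/d_u^{(t)}.$$

Here $\Sigma^{(t)}\ge0$ is a deterministic filter and $\eta_u$ is a denoiser. The deterministic normalization $d_u^{(t)}$ is bounded away from zero. In [1] it is $\tau_u^{(t)}-\nu_u^{(t)}$, truncated from below.

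The scalars come from the state evolution (SE). Put $\lambda_u^{(1)}=\mathbb E\|s_u-\mathbb Es_u\|^2/N_u$. With $r=s_u+(\tau_u^{(t)})^{1/2}z$ for an independent standard Gaussian $z$, and with $\eta_u'$ the Wirtinger Jacobian, set

$$\begin{gathered}\tau_u^{(t)}=\frac{\langle A_u^\dagger\Sigma^{(t)}R_{\lambda^{(t)}}\Sigma^{(t)}A_u\rangle}{\langle A_u^\dagger\Sigma^{(t)}A_u\rangle^2}-\lambda_u^{(t)},\\ \nu_u^{(t)}=\tau_u^{(t)}\,\mathbb E\langle\eta_u'(r;\tau_u^{(t)})\rangle,\qquad \lambda_u^{(t+1)}=\tfrac1{N_u}\mathbb E\|f_{u,t}(r)-s_u\|^2.\end{gathered} \tag{3}$$

In the *Bayesian-optimal setting*, $\eta_u$ is the posterior mean, $\Sigma^{(t)}=R_{\lambda^{(t)}}^{-1}$ and $d_u^{(t)}=\tau_u^{(t)}-\nu_u^{(t)}$. Then (3) reduces to [1, Remark 1]

$$\tau_u^{(t)}=\frac1{\langle A_u^\dagger R_{\lambda^{(t)}}^{-1}A_u\rangle}-\lambda_u^{(t)},\quad \nu_u^{(t)}=\frac{\operatorname{mmse}(s_u\mid r)}{N_u},\quad \lambda_u^{(t+1)}=\frac{\tau_u^{(t)}\nu_u^{(t)}}{\tau_u^{(t)}-\nu_u^{(t)}}. \tag{4}$$

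## III. The High-Dimensional Analysis

**Assumption A (Model).** $U$ and $\sigma^2>0$ are fixed, and $N_u/L\to\alpha_u\in(0,\infty)$. The signals, the Haar matrices and the noise are mutually independent. The quantities $\|Q_u\|$ and $1/\langle Q_u^\dagger Q_u\rangle$ are bounded, and $s_u=\mathcal O(\sqrt L)$.

We fix $\beta$ such that $\mathbb E\|s_u\|^2\le\beta N_u$ for all $u$ and $L$.

**Assumption B (Algorithm).** The number of iterations $T$ is fixed, and the following hold for $t\le T$.

1. $\|\Sigma^{(t)}\|$ and $1/\langle A_u^\dagger\Sigma^{(t)}A_u\rangle$ are bounded.
2. The denoiser $\eta_u(\cdot;\tau)$ is differentiable. Its Lipschitz constant and $\|\eta_u(0;\tau)\|/\sqrt L$ are bounded uniformly in $L$ and locally uniformly in $\tau>0$.
3. We have $\|s_u-\mathbb Es_u\|^2/N_u=\lambda_u^{(1)}+\mathcal O(L^{-1/2})$. For $\tau=\tau_u^{(t)}$ and any $a,b\in\{s_u,\ z,\ \eta_u(s_u+\sqrt\tau z;\tau)\}$,
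$$\mathbb E[\langle a,b\rangle\mid s_u]=\mathbb E\langle a,b\rangle+\mathcal O(L^{-1/2}).$$

Item 3 is the equal-time part of [1, Assumption 3], together with concentration of the initial error.

**Theorem 1 (Decoupling).** *Let Assumptions A and B hold. For every $u$ and $t\le T$ there is, on an extension of the probability space, a standard Gaussian vector $z$ independent of the signals such that, with $\tau=\tau_u^{(t)}$,*

$$r_u^{(t)}=s_u+\sqrt{\tau}\,z+\mathcal O(1), \tag{5}$$

$$\tfrac1{N_u}\|s_u-\eta_u(r_u^{(t)};\tau)\|^2=\tfrac1{N_u}\mathbb E\|s_u-\eta_u(s_u+\sqrt\tau z;\tau)\|^2+\mathcal O(L^{-1/2}). \tag{6}$$

The proof is in Appendix C. These are the rates of [1, Theorem 1 and Corollary 1], obtained without [1, Assumption 2]. That assumption fails whenever a user is decoded successfully, so that $\lambda_u^{(t)}\to0$ as $L\to\infty$. In the Bayesian-optimal setting with $T\ge2$, it also fails whenever one input is i.i.d. Gaussian.

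**Remark 1.** Theorem 1 of [1] also describes the joint law of different iterates. That part is false without positive definiteness. Take $U=1$, $N_1=L$, $\Sigma^{(t)}=I$, and $Q_1$ a projection of rank $L/2$. Let $\eta(r)=r_1e_1$ and $s=\xi L^{1/4}e_1$, where $e_1$ is the first basis vector and $\xi$ is uniform on $\{-1,0,1\}$. The other assumptions of [1] hold, and

$$\|r^{(2)}-r^{(1)}\|=\|f^{(2)}\|=|\xi|L^{1/4}+\mathcal O(1).$$

A joint Gaussian representation would make this norm deterministic up to $\mathcal O(1)$.

## IV. Bayesian Optimality without the RS Ansatz

**Assumption C (Limits).** Each input is *information stable*: for every $\rho\ge0$ there is a constant $I_u(\rho)$ such that

$$\frac1{N_u}\ln\frac{p(r\mid s_u)}{p(r)}\to I_u(\rho)\quad\text{in probability},\qquad r=\sqrt\rho\,s_u+z.$$

Moreover, $J(\lambda)=\lim_L\frac1L\ln\det(R_\lambda/\sigma^2)$ exists for all $\lambda\ge0$.

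Stability holds for i.i.d. inputs by the law of large numbers. It also holds for geometrically uniform codes with equiprobable codewords whenever the normalized mutual information converges. Indeed, the conditional mean of the information density given the codeword is then constant, and its conditional variance is $O(L)$ by the Gaussian Poincaré inequality. This covers the uncoded and coded examples of [1].

The derivatives of $\frac1L\ln\det R_\lambda$ of each order are bounded uniformly in $L$. Hence $J$ is smooth and $\partial_uJ=\alpha_uG_u$, where

$$G_u(\lambda)=\lim_L\langle A_u^\dagger R_\lambda^{-1}A_u\rangle>0.$$

Define

$$B_u(\lambda)=\sup_{\rho\ge0}\big[I_u(\rho)-\ln(1+\lambda\rho)\big],\qquad \Phi(\lambda)=J(\lambda)+\sum_u\alpha_uB_u(\lambda_u). \tag{7}$$

The value $B_u(0)=\infty$ is allowed. By Lemma 1 below, $B_u$ is lower semicontinuous and vanishes on $[\beta,\infty)$. Thus $\Phi$ attains its minimum, and all minimizers lie in $[0,\beta]^U$.

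**Theorem 2 (Main Result).** *Let Assumptions A and C hold.*

*(i) For every $\sigma^2>0$,*

$$\frac1L\ln\frac{p(y\mid s,A)}{p(y\mid A)}\ \longrightarrow\ \mathcal I=\min_{\lambda\ge0}\Phi(\lambda)\quad\text{in mean}. \tag{8}$$

*In particular, the normalized mutual information, conditioned on $A$ or averaged over $A$, converges to $\mathcal I$.*

*(ii) If $\Phi$ has a unique minimizer $\lambda^\star$, then for every $u$,*

$$\frac1{N_u}\mathbb E\big[\|s_u-\mathbb E[s_u\mid y,A]\|^2\,\big|\,A\big]\ \longrightarrow\ \nu_u^\star=\lambda_u^\star-(\lambda_u^\star)^2G_u(\lambda^\star)\quad\text{in mean}. \tag{9}$$

*(iii) The minimizer is unique for all but countably many $\sigma^2$.*

### A. Consistency with the RS Prediction

Let $\partial I_u$ be the superdifferential of the concave function $I_u$, and put

$$\Theta=\Big\{(\lambda,\tau):\ \lambda\ge0,\ \ \tau_u=\frac1{G_u(\lambda)}-\lambda_u,\ \ \frac{\lambda_u\tau_u}{\lambda_u+\tau_u}\in\partial I_u(1/\tau_u)\ \ \forall u\Big\}. \tag{10}$$

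Where $I_u$ is differentiable, $M_u(\tau)=I_u'(1/\tau)$ is the limiting normalized MMSE at noise variance $\tau$. The last condition then reads $\lambda_u=\tau_uM_u(\tau_u)/(\tau_u-M_u(\tau_u))$, so (10) gives the RS fixed-point equations of [1]. The superdifferential accommodates codes whose limiting MMSE has jumps.

**Proposition 1.** *Every minimizer $\lambda^\star$ of $\Phi$ belongs to a pair $(\lambda^\star,\tau^\star)\in\Theta$, and*

$$\min_{\lambda\ge0}\Phi(\lambda)=\min_{(\lambda,\tau)\in\Theta}\Big\{J(\lambda)+\sum_u\alpha_u\Big[I_u(1/\tau_u)-\ln\Big(1+\frac{\lambda_u}{\tau_u}\Big)\Big]\Big\}. \tag{11}$$

*Moreover, $\nu_u^\star=\lambda_u^\star\tau_u^\star/(\lambda_u^\star+\tau_u^\star)$, which equals $M_u(\tau_u^\star)$ if $I_u$ is differentiable at $1/\tau_u^\star$.*

The proof is in Appendix B. These are the two predictions of [1, Sec. IV]. For $U=1$ and i.i.d. inputs, (11) is the formula of [5], as shown in [1, Sec. IV-C]. Appendix D extends Theorem 2 to real-valued models, the setting of [4], [8], [9].

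**Remark 2 (Stability cannot be omitted).** The ansatz in [1] asks only that mean quantities converge, which is not enough. Take $U=1$, $N_1=L$ and $s=\xi g$, with $g$ standard Gaussian and $\xi$ uniform on $\{0,1\}$. Let $Q_1^\dagger Q_1/\sigma^2$ be $\gamma$ times a projection of rank $L/2$. Revealing $\xi$ costs at most $\ln2$. The single-user mutual information therefore tends to $\frac12\ln(1+\rho)$, and that of (1) tends to $\frac14\ln(1+\gamma)$. However, the choice $\rho=1/\lambda$ in (7) shows that both sides of (11) are at least $\frac12\ln\gamma-\ln2$. This is larger when $\gamma\ge17$.

### B. Bayesian Optimality of the Algorithm

**Corollary 1.** *Consider the Bayesian-optimal setting. Let Assumptions A and C hold, and let Assumption B hold for every $T$. Then $\Theta$ has a largest element $(\bar\lambda,\bar\tau)$, and*

$$\lim_{t\to\infty}\limsup_{L\to\infty}\ \mathbb E\Big|\tfrac1{N_u}\|s_u-\eta_u(r_u^{(t)};\tau_u^{(t)})\|^2-M_u(\bar\tau_u)\Big|=0. \tag{12}$$

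*If $\Theta$ is a single point, MU-OAMP attains the limiting MMSE of every user. More generally, whenever $\Phi$ has a unique minimizer, MU-OAMP attains the limiting MMSE of every user if and only if $\bar\lambda$ is that minimizer.*

The proof is in Appendix B. All the assumptions on inputs and denoisers hold for i.i.d. symbols from bounded constellations.

## V. Proof of Theorem 2

The three lemmas used in this section are proved in Appendix A.

### A. Gaussian Channels with a Matrix SNR

Let $x=\mathcal O(\sqrt L)$ be a random vector of dimension $O(L)$, and let $\omega$ be side information. For a deterministic bounded matrix $\Gamma\ge0$, observe $y=\Gamma^{1/2}x+z$. The information density is

$$\imath(\Gamma)=\ln\frac{p(y\mid x)}{p(y\mid\omega)}=-\ln\int e^{-(x-x')^\dagger\Gamma(x-x')-2\operatorname{Re}z^\dagger\Gamma^{1/2}(x-x')}\,d\mathbb P(x'\mid\omega). \tag{13}$$

Any observation $Fx+z$ with $F^\dagger F=\Gamma$ gives the same joint law of $(x,\omega,\imath)$. Jensen's inequality and the bound $\imath\ge-\|z\|^2$ give $\imath=\mathcal O(L)$. Convergence of $\imath/L$ in probability therefore implies convergence in mean.

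Let $\hat x=\mathbb E[x\mid y,\omega]$, and set

$$C=\mathbb E[(x-\hat x)(x-\hat x)^\dagger\mid y,\omega],\qquad \tilde C=\mathbb E[(x-\hat x)(x-\hat x)^\top\mid y,\omega].$$

We use the gradient and Hessian formulas of [22], [23], written in complex coordinates:

$$\begin{aligned}D\,\mathbb E\imath(\Gamma)[\Delta]&=\mathbb E\operatorname{tr}(\Delta C),\\ D^2\,\mathbb E\imath(\Gamma)[\Delta,\Delta]&=-\mathbb E\operatorname{tr}\big(\Delta C\Delta C+\Delta\tilde C\bar\Delta\tilde C^\dagger\big)\le0.\end{aligned} \tag{14}$$

The estimator $\Gamma^{-1/2}y$ shows that $\mathbb EC\le\Gamma^{-1}$ when $\Gamma>0$.

Increasing $\Gamma$ by $\Delta\ge0$ amounts to adding an observation $\Delta^{1/2}x+z'$. Hence $\mathbb EC$ is nonincreasing in $\Gamma$. Under this coupling, $\jmath=\imath(\Gamma+\Delta)-\imath(\Gamma)$ is a conditional information density. The Gaussian maximum-entropy bound gives

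$$\mathbb E[\jmath\mid y,\omega]\le\ln\det(I+\Delta C)\le\operatorname{tr}(\Delta C). \tag{15}$$

Also $\mathbb Ee^{-\jmath}\le1$, so $\mathbb E\jmath_-\le1$ and $\mathbb E|\jmath|\le\|\Delta\|\,\mathbb E\|x\|^2+2$. Compare two matrices $\Gamma,\Gamma'\ge0$ with $\Gamma+\|\Gamma-\Gamma'\|I$. For every number $\mathcal R$, this gives

$$\mathbb E|\imath(\Gamma')-\mathcal R|\le\mathbb E|\imath(\Gamma)-\mathcal R|+cL\|\Gamma-\Gamma'\|+4. \tag{16}$$

Below, $N$ denotes a dimension comparable to $L$.

**Lemma 1 (Duality).** *Let $x\in\mathbb C^N$ satisfy $\mathbb E\|x\|^2\le\beta N$ and $\mathbb E\imath(\rho I_N)/N\to I(\rho)$ for all $\rho\ge0$. Define $B$ from $I$ as in (7). Then $e^I$ is concave, $B$ is lower semicontinuous and vanishes on $[\beta,\infty)$, and*

$$I(\rho)=\min_{\lambda\ge0}\,[B(\lambda)+\ln(1+\lambda\rho)]. \tag{17}$$

*For $\rho>0$, the minimum is attained at $\lambda$ if and only if $\lambda/(1+\lambda\rho)\in\partial I(\rho)$.*

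**Lemma 2 (Rotation identity).** *Let $x=(Os,w)$ and $\omega=(O,v)$, where $O$ is an $N\times N$ Haar unitary independent of $(s,w,v)$. Let $P$ project onto the first block. Let $\Gamma\ge0$ and $K=K^\dagger$ be deterministic and bounded, and let $\imath(\Gamma)\simeq\mathcal R$ with $\mathcal R$ deterministic. Suppose that*

$$\lim_{h\downarrow0}\limsup_{L\to\infty}\frac1{hL}\,\mathbb E\big|\imath(\Gamma+h\Delta)-\mathcal R-h\operatorname{tr}(\Delta K)\big|=0 \tag{18}$$

*for $\Delta=-\Gamma$ and for every $\Delta\ge0$ given by a fixed polynomial in $\Gamma$ and $P$. Put*

$$a=\tfrac1N\operatorname{tr}(P\Gamma K),\qquad j=\tfrac1N\operatorname{tr}\big(P(\Gamma-\Gamma K\Gamma)\big).$$

*Then $\mathbb E(\operatorname{tr}P(C-K))_-=o(L)$ and*

$$\operatorname{Re}(a-a^2)=j\cdot\tfrac1N\mathbb E\operatorname{tr}(PC)+o(1). \tag{19}$$

Lemma 2 does not require $s$ to be independent of $(w,v)$.

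### B. The Two-Vector Problem

Let $\mathbb S$ be the set of real matrices

$$\Gamma=\begin{pmatrix}\rho_1&\theta\\\theta&\rho_2\end{pmatrix}\ge0,\qquad\theta\ge0.$$

The gradient of $f:\mathbb S\to\mathbb R$ is the symmetric matrix $m$ with $Df[\Delta]=\operatorname{tr}(m\Delta)$. Call $f$ *admissible* if it is concave and Lipschitz, and if at its interior points of differentiability:

- (a) $0\le m(\Gamma)\le\Gamma^{-1}$;
- (b) $m(\Gamma')\le m(\Gamma)$ whenever $\Gamma'\ge\Gamma$;
- (c) $m_{12}+\theta\det m=0$.

**Lemma 3 (Uniqueness).** *Two admissible functions that agree on $\{\theta=0\}$ agree on $\mathbb S$.*

**Proposition 2.** *Let $s,w\in\mathbb C^N$ be $\mathcal O(\sqrt L)$. Let $s$, $(w,v)$ and a Haar unitary $O$ be independent. Suppose that $s$, and $w$ given $v$, are information stable with limits $I_s$ and $I_w$. Define $B_s$ and $B_w$ as in (7). For $x=(Os,w)$, $\omega=(O,v)$ and $\Gamma\in\mathbb S$, we have $\imath(\Gamma\otimes I_N)\simeq Ng(\Gamma)$, where*

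$$g(\Gamma)=\min_{\lambda_1,\lambda_2\ge0}\big[\ln\det(I_2+\Lambda\Gamma)+B_s(\lambda_1)+B_w(\lambda_2)\big],\qquad\Lambda=\operatorname{diag}(\lambda_1,\lambda_2). \tag{20}$$

*Proof.* We abbreviate $\imath(\Gamma\otimes I_N)$ to $\imath(\Gamma)$.

**Step 1: $g$ is admissible.** Let $\varphi(\lambda,\Gamma)$ be the bracket in (20). By Lemma 1 we may restrict $\lambda$ to a fixed compact square. Hence $g$ is concave and Lipschitz, and $g=I_s(\rho_1)+I_w(\rho_2)$ on $\{\theta=0\}$.

The $\Gamma$-gradient of $\varphi$ is $K(\lambda,\Gamma)=(I+\Lambda\Gamma)^{-1}\Lambda$, which equals $(\Lambda^{-1}+\Gamma)^{-1}$ for $\lambda>0$. It satisfies (a) and (c). It is nondecreasing in $\lambda$ and nonincreasing in $\Gamma$. Where $g$ is differentiable, its gradient is $K(\lambda,\Gamma)$ for every minimizer $\lambda$.

To check (b), let $\lambda,\lambda'$ be minimizers at differentiability points $\Gamma\le\Gamma'$. The mixed derivative of the log-determinant in $(\lambda_1,\lambda_2)$ is nonpositive, so $\varphi$ is submodular in $\lambda$. Using submodularity and then the monotonicity of $K$ in $\lambda$,

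$$\begin{aligned}\varphi(\lambda\vee\lambda',\Gamma)-\varphi(\lambda,\Gamma)&\le\varphi(\lambda',\Gamma)-\varphi(\lambda\wedge\lambda',\Gamma)\\&\le\varphi(\lambda',\Gamma')-\varphi(\lambda\wedge\lambda',\Gamma')\le0.\end{aligned}$$

Thus $\lambda\vee\lambda'$ is a minimizer at $\Gamma$, and $\nabla g(\Gamma)=K(\lambda\vee\lambda',\Gamma)\ge K(\lambda',\Gamma')=\nabla g(\Gamma')$.

**Step 2: concentration given $\zeta=(s,w,v)$.** In (13) we have $x-x'=(O(s-s'),w-w')$. The gradient of $\imath$ in $z$ has norm at most $c$ times the posterior average of $\|x-x'\|$. Its gradient in $O$ has Frobenius norm at most $c$ times the posterior average of $(\|x-x'\|+\|z\|)\|x-x'\|$. A posterior sample $x'$ has the same marginal law as $x$. The two gradients therefore have mean squares $O(N)$ and $O(N^2)$.

The Poincaré constant is $O(1)$ for $z$ and $O(1/N)$ for Haar measure [24, Ch. 5]. Hence, for every fixed Hermitian $\Gamma\ge0$,

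$$\mathbb E\big(\imath(\Gamma)-\mathbb E[\imath(\Gamma)\mid\zeta]\big)^2\le cN. \tag{21}$$

**Step 3: removing the fluctuations in $\zeta$.** Suppose the proposition fails at $\Gamma_1\in\mathbb S$. Let $\Gamma_2,\Gamma_3,\dots$ list the Hermitian positive semidefinite $2\times2$ matrices with entries in $\mathbb Q+\mathrm i\mathbb Q$. Set

$$X_0=\|x\|^2/N,\qquad X_i=\mathbb E[\imath(\Gamma_i)\mid\zeta]/N\quad(i\ge1).$$

These are functions of $\zeta$, and their joint laws are tight in $\mathbb R^{\mathbb N}$. By (21), $X_1$ does not converge in probability to $g(\Gamma_1)$. Along a subsequence, $(X_i)$ therefore has a limit law whose support contains a point $(f_i)$ with $f_1\ne g(\Gamma_1)$. If $\Gamma_i$ is diagonal, then $\imath(\Gamma_i)$ is the sum of the two separate information densities, so $f_i=g(\Gamma_i)$.

For fixed $k$, the probability of $\{\max_{0\le i\le k}|X_i-f_i|<1/k\}$ has positive lower limit. Let $k=k_N\to\infty$ so slowly that this event $E_N$ has probability at least $N^{-1/2}$. Put $\mathbb P'=\mathbb P(\cdot\mid E_N)$. Under $\mathbb P'$, the variables $O$ and $z$ keep their laws and remain independent of $\zeta$, and $\|x\|^2\le(f_0+1)N$.

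Let $\imath'$ be the information density of the model $\mathbb P'$. Then

$$\imath-\imath'=\ln\frac{p'(y\mid\omega)}{p(y\mid\omega)}.$$

Its $\mathbb P'$-mean is a conditional relative entropy, at most $D(\mathbb P'\|\mathbb P)\le\frac12\ln N$. Its negative part has mean at most one. Also, the mean square in (21) is at most $cN^{3/2}$ under $\mathbb P'$. It follows that $\imath'(\Gamma_i)\simeq Nf_i$ under $\mathbb P'$ for every $i\ge1$.

By (16), the values $f_i$ extend to a Lipschitz function $f$ such that

$$\imath'(\Gamma)\simeq Nf(\Gamma)\quad\text{under }\mathbb P',\text{ for every Hermitian }\Gamma\ge0. \tag{22}$$

We have $f=g$ on diagonal matrices, and $f(\Gamma_1)\ne g(\Gamma_1)$.

**Step 4: $f$ is admissible.** By (22), $f$ is the limit of the concave functions $\mathbb E'\imath'/N$. On $\mathbb S$ their gradients have entries $\frac1N\operatorname{Re}\mathbb E'\operatorname{tr}C_{ik}$, where $C_{ik}$ are the four blocks of the posterior covariance under $\mathbb P'$. These gradients satisfy (a) and (b). They converge to $m=\nabla f$ at interior differentiability points, so $f$ satisfies (a) and (b).

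Let $\Gamma$ be such a point, so that $\theta>0$. Since $e^{\mathrm i\phi}O$ has the law of $O$, the function $f$ depends on the off-diagonal entry only through its modulus. Thus $f$ is differentiable at $\Gamma$ in all Hermitian directions. By (22), Lemma 2 applies to $\Gamma\otimes I_N$ with $K=m\otimes I_N$. Here

$$a=\rho_1m_{11}+\theta m_{12},\qquad j=\rho_1-\rho_1^2m_{11}-2\rho_1\theta m_{12}-\theta^2m_{22},$$

and $\mathbb E'\operatorname{tr}(PC)/N\to m_{11}$. Identity (19) becomes

$$0=a-a^2-jm_{11}=\theta\,(m_{12}+\theta\det m).$$

This is (c). Lemma 3 now gives $f=g$ on $\mathbb S$, a contradiction. ∎

Apply the proposition to the observation $y=Os+w+\sqrt\tau z$, for which all four entries of $\Gamma$ equal $1/\tau$. Then

$$\det(I_2+\Lambda\Gamma)=\Big(1+\frac{\lambda_1}\tau\Big)\Big(1+\frac{\lambda_2}{\tau+\lambda_1}\Big).$$

Minimize over $\lambda_2$ by (17), and use $-\ln p(y\mid x)\simeq N\ln(\pi e\tau)$. This yields

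$$-\ln p(y\mid O,v)\simeq N\min_{\lambda\ge0}\big[B_s(\lambda)+h_w(\tau+\lambda)\big], \tag{23}$$

where $h_w(b)=I_w(1/b)+\ln(\pi eb)$ is the limit of $-\frac1N\ln p(w+\sqrt b\,z\mid v)$.

### C. Induction over the Users

For $0\le k\le U$, let $\mathcal P_k$ be the following statement. Let $\Omega$ be any sequence of covariance matrices of dimension $O(L)$, at least $N_1+\dots+N_k$, with $\|\Omega\|$ and $\|\Omega^{-1}\|$ bounded. Let

$$y=(O_1s_1,\dots,O_ks_k,0)+\xi,$$

where $\xi\sim\mathcal{CN}(0,\Omega)$ is independent of everything else. Then $-\ln p(y\mid O_1,\dots,O_k)\simeq L\,\mathcal E_k(\Omega)$, where

$$\mathcal E_k(\Omega)=\min_{\lambda\in[0,\beta]^k}\Big[\frac1L\ln\det\Big(\pi e\Big(\Omega+\sum_{u\le k}\lambda_uP_u\Big)\Big)+\sum_{u\le k}\alpha_uB_u(\lambda_u)\Big].$$

The statement $\mathcal P_0$ is the law of large numbers. Assume $\mathcal P_{k-1}$, and choose a constant $\tau>0$ with $\Omega\ge2\tau I$. Write $\xi$ as a $\mathcal{CN}(0,\Omega-\tau P_k)$ vector $\xi'$ plus independent noise $\sqrt\tau z$ in block $k$. That block of $y$ is

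$$y_k=O_ks_k+w+\sqrt\tau z,\qquad w=\xi'_k.$$

Let $y_{-k}$ denote the other coordinates and $\Omega_{-k}$ their noise covariance. Put $v=(y_{-k},O_1,\dots,O_{k-1})$. Then $(w,v)$ is independent of $(s_k,O_k,z)$.

Apply $\mathcal P_{k-1}$ to $y_{-k}$, and also to the pair $(y_{-k},w+\sqrt b\,z)$ for $b>0$. Subtracting the two results gives

$$-\ln p(w+\sqrt b\,z\mid v)\simeq L\big[\mathcal E_{k-1}(\Omega+(b-\tau)P_k)-\mathcal E_{k-1}(\Omega_{-k})\big].$$

As a function of $b\ge0$, the bracket is locally bounded and Lipschitz, uniformly in $L$. Every subsequence thus has a further subsequence along which it converges locally uniformly. Along that subsequence, $w$ is information stable given $v$, and (23) gives

$$-\ln p(y_k\mid O_k,v)\simeq L\min_{\lambda_k\in[0,\beta]}\big[\alpha_kB_k(\lambda_k)+\mathcal E_{k-1}(\Omega+\lambda_kP_k)\big]-L\,\mathcal E_{k-1}(\Omega_{-k}).$$

Adding $-\ln p(y_{-k}\mid O_1,\dots,O_{k-1})\simeq L\,\mathcal E_{k-1}(\Omega_{-k})$ proves $\mathcal P_k$.

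Now take $x=(O_us_u)_{u\le U}$ and $\omega=(O_u)_{u\le U}$. If $\Gamma$ and $\Gamma^{-1}$ are bounded, $\mathcal P_U$ with $\Omega=\Gamma^{-1}$ yields

$$\imath(\Gamma)\simeq\min_{\lambda\in[0,\beta]^U}\Big[\ln\det(I+\Lambda\Gamma)+L\sum_u\alpha_uB_u(\lambda_u)\Big]. \tag{24}$$

For an arbitrary bounded sequence $\Gamma\ge0$, apply (24) to $\Gamma+\epsilon I$. This changes the right side by $O(\epsilon L)$. By (16), letting $\epsilon\downarrow0$ proves (24) for $\Gamma$. The choice $\Gamma=Q^\dagger Q/\sigma^2$, with $Q=[Q_1,\dots,Q_U]$, proves part (i).

### D. The Per-User MMSE

Keep $\Gamma=Q^\dagger Q/\sigma^2$, and put

$$K_\lambda=(I+\Lambda\Gamma)^{-1}\Lambda=\Lambda-\Lambda Q^\dagger R_\lambda^{-1}Q\Lambda.$$

For a direction $\Delta$ as in Lemma 2, uniformly in $\lambda\in[0,\beta]^U$,

$$\tfrac1L\ln\det(I+\Lambda(\Gamma+h\Delta))=J(\lambda)+\tfrac hL\operatorname{tr}(\Delta K_\lambda)+O(h^2)+o(1).$$

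The function $\lambda\mapsto\operatorname{tr}(\Delta K_\lambda)/L$ is bounded and Lipschitz, uniformly in $L$.

Suppose $\lambda^\star$ is the unique minimizer of $\Phi$. By compactness and lower semicontinuity, the minimizers in (24) for $\Gamma+h\Delta$ tend to $\lambda^\star$ as $L\to\infty$ and then $h\downarrow0$. Hence (18) holds with $\mathcal R=L\mathcal I$ and $K=K_{\lambda^\star}$.

Apply Lemma 2 with $P=P_u$. Since

$$\Gamma K_\lambda=Q^\dagger R_\lambda^{-1}Q\Lambda,\qquad \Gamma-\Gamma K_\lambda\Gamma=Q^\dagger R_\lambda^{-1}Q,$$

we have $a\to\lambda_u^\star G_u(\lambda^\star)$ and $j\to G_u(\lambda^\star)>0$. By (19), $\mathbb E\operatorname{tr}(P_uC)/N_u\to\nu_u^\star$. We also have $\operatorname{tr}(P_uK)/N_u\to\nu_u^\star$. The bound on the negative part in Lemma 2 therefore gives $\operatorname{tr}(P_uC)\simeq N_u\nu_u^\star$. Taking the conditional expectation given $A$ proves part (ii).

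For part (iii), let $\gamma=\sigma^{-2}$ vary. The function $\mathcal I$ is concave in $\gamma$, so it is differentiable outside a countable set. At a differentiability point, $\partial_\gamma J$ takes the same value at all minimizers.

Since $\partial_u\partial_{u'}J\le0$, the function $\Phi$ is submodular. If $\lambda$ and $\lambda'$ are minimizers, then so is $\lambda\vee\lambda'$. However,

$$\partial_u\partial_\gamma J=\lim_L\frac{\sigma^4}L\operatorname{tr}(Q_u^\dagger R_\lambda^{-2}Q_u)>0 .$$

Therefore $\lambda=\lambda\vee\lambda'=\lambda'$. This completes the proof of Theorem 2. ∎

## VI. Conclusion and Outlook

We have proved the RS formulas for randomly precoded multiuser channels with information-stable inputs. Under the regularity conditions of Assumption B, MU-OAMP is therefore Bayes-optimal whenever its fixed point is unique. Outside a countable set of noise levels, it is Bayes-optimal exactly when the largest fixed point minimizes $\Phi$.

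Several questions remain. Theorem 2 gives no rate of convergence. The algorithmic results need Lipschitz denoisers, although Theorem 2 does not. Finally, our arguments use exact Haar invariance, and do not cover structured precoders such as randomly signed Fourier matrices.

## Appendix A: Proofs of the Auxiliary Lemmas

### A. Proof of Lemma 1

Put $i_N(\rho)=\mathbb E\imath(\rho I_N)/N$. By (14) and the Cauchy–Schwarz inequality,

$$i_N''\le-\mathbb E\|C\|_F^2/N\le-(i_N')^2.$$

Hence $e^I$ is concave, as in [16]. It is nondecreasing, equals one at zero, and is at most $1+\beta\rho$ by (15). In particular, $B=0$ on $[\beta,\infty)$. As a supremum of continuous functions, $B$ is lower semicontinuous.

By definition, $I(\rho)\le B(\lambda)+\ln(1+\lambda\rho)$. For $\rho>0$, equality means that

$$\rho'\mapsto e^{I(\rho)}\,\frac{1+\lambda\rho'}{1+\lambda\rho}$$

is a supporting line of $e^I$ at $\rho$. This is equivalent to $\lambda/(1+\lambda\rho)\in\partial I(\rho)$. Every supporting line has intercept at least one and nonnegative slope, so it has this form for some $\lambda\ge0$. For $\rho=0$, take $\lambda=\beta$. ∎

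### B. Proof of Lemma 2

Write $\delta(X)=\operatorname{tr}(X(C-K))$.

**Concentration of traces.** Let $\Delta\ge0$ be a polynomial in $\Gamma$ and $P$. By (15),

$$h\,\mathbb E\,\delta(\Delta)_-\le\mathbb E|\imath(\Gamma+h\Delta)-\mathcal R-h\operatorname{tr}(\Delta K)|+\mathbb E|\imath(\Gamma)-\mathcal R|.$$

Hypothesis (18) therefore gives

$$\mathbb E\,\delta(\Delta)_-=o(L). \tag{25}$$

With $\Delta=P$, this is the first assertion.

By concavity, $h\,\mathbb E\operatorname{tr}(\Gamma C)\le\mathbb E\imath(\Gamma)-\mathbb E\imath((1-h)\Gamma)$. Using (18) with $\Delta=-\Gamma$, we get $\mathbb E\delta(\Gamma)\le o(L)$. Together with (25), this gives $\delta(\Gamma)\simeq0$. If $0\le\Delta\le c\Gamma$, apply (25) to both $\Delta$ and $c\Gamma-\Delta$ to obtain $\delta(\Delta)\simeq0$. In particular,

$$\delta(\Gamma^2)\simeq0,\qquad\delta(\Gamma P\Gamma)\simeq0. \tag{26}$$

Next, for $k>0$ and $\varsigma\in\{\pm1,\pm\mathrm i\}$, apply (25) to

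$$\Delta=(k\Gamma+\varsigma P/k)^\dagger(k\Gamma+\varsigma P/k)=k^2\Gamma^2+k^{-2}P+\varsigma\Gamma P+\bar\varsigma P\Gamma.$$

Since $\mathbb E|\delta(P)|\le cL$, we obtain $\limsup_L\frac1L\mathbb E\big(\operatorname{Re}\bar\varsigma\,\delta(P\Gamma)\big)_-\le c/k^2$. Letting $k\to\infty$ for each $\varsigma$ gives

$$\delta(P\Gamma)\simeq0. \tag{27}$$

**The largest eigenvalue.** Let $Y=\Gamma^{1/2}C\Gamma^{1/2}$. The log-determinant bound in (15), hypothesis (18) with $\Delta=\Gamma$, and $\delta(\Gamma)\simeq0$ imply

$$\lim_{h\downarrow0}\limsup_L\frac1L\mathbb E\Big[\operatorname{tr}Y-\frac1h\ln\det(I+hY)\Big]=0.$$

Each eigenvalue $\mu$ of $Y$ contributes a nonnegative amount to the bracket. It contributes at least $\mu/2$ if $\mu\ge3/h$. Hence $\mathbb E\|Y\|=o(L)$.

The posterior covariance of $(x,\bar x)$ is positive semidefinite, so $\tilde C=C^{1/2}W\bar C^{1/2}$ with $\|W\|\le1$. It follows that

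$$\mathbb E\big[\|\Gamma\tilde C\|_F\|\tilde C\|_F\big]\le c\,\mathbb E\big[\|Y\|^{1/2}(\operatorname{tr}C)^{3/2}\big]=o(L^2). \tag{28}$$

**Rotation.** For Hermitian $H=PHP$, put $\Gamma_\phi=e^{-\mathrm i\phi H}\Gamma e^{\mathrm i\phi H}$. Haar invariance makes $\mathbb E\imath(\Gamma_\phi)$ constant in $\phi$. At $\phi=0$,

$$\dot\Gamma=\mathrm i(\Gamma H-H\Gamma),\qquad\ddot\Gamma=2H\Gamma H-H^2\Gamma-\Gamma H^2.$$

By (14),

$$\mathbb E\operatorname{tr}\big(\ddot\Gamma C-\dot\Gamma C\dot\Gamma C\big)=\mathbb E\operatorname{tr}\big(\dot\Gamma\tilde C\,\overline{\dot\Gamma}\,\tilde C^\dagger\big). \tag{29}$$

For singular $\Gamma$, use $\Gamma+\epsilon I$ and let $\epsilon\downarrow0$ at fixed $L$. This is justified because posterior moments are continuous in $\Gamma$ and have bounded moments of all orders.

Average (29) over an independent Gaussian Hermitian $H$ on the first block, with $\mathbb E[H_{ik}H_{lm}]=\delta_{im}\delta_{kl}$. Then

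$$\mathbb E[HXH]=\operatorname{tr}(PX)P,\qquad\mathbb E[HX\bar H]=PX^\top P.$$

Define $\hat a$ and $\hat j$ as $a$ and $j$, with $C$ in place of $K$. Put $\hat\nu=\operatorname{tr}(PC)/N$. Expanding the products gives

$$\begin{aligned}\mathbb E_H\operatorname{tr}(\ddot\Gamma C)&=2N\hat\nu\operatorname{tr}(P\Gamma)-2N^2\operatorname{Re}\hat a,\\ \mathbb E_H\operatorname{tr}(\dot\Gamma C\dot\Gamma C)&=2N\hat\nu\operatorname{tr}(P\Gamma C\Gamma)-2N^2\operatorname{Re}\hat a^2.\end{aligned}$$

The right side of (29) splits into four terms $\pm\operatorname{tr}(HX\bar HX')$. Since $\tilde C$ is symmetric, each satisfies $\|X\|_F\|X'\|_F\le\|\Gamma\|\,\|\Gamma\tilde C\|_F\|\tilde C\|_F$. By (28), their averages are $o(L^2)$. Thus

$$\mathbb E\big[\operatorname{Re}(\hat a-\hat a^2)-\hat\nu\hat j\big]=o(1).$$

By (26) and (27), $\hat a-a$ and $\hat j-j$ tend to zero in mean. Since $\hat a$, $\hat j$ and $\hat\nu$ are $\mathcal O(1)$, identity (19) follows. ∎

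### C. Proof of Lemma 3

Let $f$ and $g$ be admissible and equal on $\{\theta=0\}$. By symmetry it suffices to prove $f\le g$. Choose $\kappa$ so that both gradients are at most $\kappa I$. Write $\mathcal H(\theta,m)=m_{12}+\theta\det m$.

**Smoothing.** Let $\Delta_1=\operatorname{diag}(1,0)$ and $\Delta_2=\operatorname{diag}(0,1)$, and let $\Delta_3$ be the all-ones matrix. These positive semidefinite matrices form a basis of the symmetric matrices. For independent $\xi_i$ uniform on $[0,1]$, put

$$f_\epsilon(\Gamma)=\mathbb Ef\Big(\Gamma+\epsilon\sum_{i=1}^3\xi_i\Delta_i\Big).$$

This function is continuously differentiable in the interior of $\mathbb S$. Its gradient is $\mathbb Em(\xi)$, where $m(\xi)$ is the gradient of $f$ at the shifted point. We claim that

$$\det\mathbb Em\le\mathbb E\det m. \tag{30}$$

The determinant is a quadratic form on $2\times2$ matrices. Let $m'$ be obtained from $m$ by resampling $\xi_1$. Conditionally on $(\xi_2,\xi_3)$,

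$$\mathbb E\det m-\det\mathbb Em=\tfrac12\,\mathbb E\det(m-m').$$

By (b), $m-m'$ is almost surely positive or negative semidefinite, so the right side is nonnegative. The average of $m$ over $\xi_1$ is still monotone in $\xi_2$ and $\xi_3$. Repeating the argument twice proves (30).

By (c) at the shifted point and (30),

$$\mathcal H(\theta,\nabla f_\epsilon)\le\mathbb E[m_{12}+\theta\det m]=-\epsilon\,\mathbb E[\xi_3\det m]\le0. \tag{31}$$

**Comparison.** On $\{\Gamma\in\mathbb S:\Gamma>0\}$, define

$$\psi(\Gamma)=\ln\det\Gamma-\operatorname{tr}\Gamma-(2\kappa+2)\theta\le0.$$

Integrating $0\le\operatorname{tr}(m(b\Gamma)\Gamma)\le\min(\kappa\operatorname{tr}\Gamma,\,2/b)$ over $b\in(0,1)$ shows that admissible functions grow at most logarithmically. For each $h>0$, the function $f_\epsilon-g+h\psi$ therefore attains its maximum.

Suppose the maximum is attained at a point with $\theta>0$. There the concave function $g$ is touched from below by a differentiable function. Hence $g$ is differentiable at that point, and $\nabla g=\nabla f_\epsilon+h\nabla\psi$.

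The average $\bar m=(\nabla g+\nabla f_\epsilon)/2$ satisfies

$$0\le\bar m\le\kappa I,\qquad \bar m\le\Gamma^{-1},\qquad \bar m_{12}\le0.$$

Because $\mathcal H$ is quadratic in $m$,

$$\mathcal H(\theta,\nabla g)-\mathcal H(\theta,\nabla f_\epsilon)=h\,\ell(\nabla\psi), \tag{32}$$

where $\ell(X)=X_{12}+\theta(\bar m_{22}X_{11}+\bar m_{11}X_{22}-2\bar m_{12}X_{12})$.

Let $\mu_1\ge\mu_2$ be the eigenvalues of $\Gamma$. Then $\operatorname{tr}(\bar m\Gamma)\le1+\kappa\mu_2$ and $\theta\le\mu_1$. Consequently,

$$\ell(\Gamma^{-1})=\frac{\theta(\operatorname{tr}(\bar m\Gamma)-1)}{\mu_1\mu_2}\le\kappa,\qquad\ell(I)\ge0,\qquad\ell(\nabla\theta)=\tfrac12-\theta\bar m_{12}\ge\tfrac12.$$

Thus $\ell(\nabla\psi)\le-1$. But the left side of (32) is nonnegative, by (c) and (31). This is a contradiction.

The maximum is therefore attained on $\{\theta=0\}$, where $f_\epsilon-g+h\psi\le c\epsilon$. Letting $h,\epsilon\downarrow0$ and using continuity gives $f\le g$ on $\mathbb S$. ∎

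## Appendix B: Proofs of Proposition 1 and Corollary 1

*Proof of Proposition 1.* If $(\lambda,\tau)\in\Theta$, Lemma 1 shows that the expression in braces in (11) equals $\Phi(\lambda)$. It remains to show that a minimizer $\lambda^\star$ gives a point of $\Theta$.

Put $\tau_u^\star=1/G_u(\lambda^\star)-\lambda_u^\star$. This is positive, because $R_\lambda\ge\sigma^2I+\lambda_uQ_uQ_u^\dagger$ gives

$$\langle Q_u^\dagger R_\lambda^{-1}Q_u\rangle\le\big(\lambda_u+\sigma^2/\|Q_u\|^2\big)^{-1}.$$

Let $\lambda$ be obtained from $\lambda^\star$ by changing its $u$th coordinate to $b\ge0$. Apply the arithmetic–geometric mean inequality to the eigenvalues of $I+(b-\lambda_u^\star)Q_u^\dagger R_{\lambda^\star}^{-1}Q_u$. This gives

$$J(\lambda)-J(\lambda^\star)\le\alpha_u\ln\big(1+(b-\lambda_u^\star)G_u(\lambda^\star)\big)=\alpha_u\ln\frac{\tau_u^\star+b}{\tau_u^\star+\lambda_u^\star}. \tag{33}$$

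Since $\Phi(\lambda)\ge\Phi(\lambda^\star)$, the value $b=\lambda_u^\star$ minimizes $B_u(b)+\ln(1+b/\tau_u^\star)$. Lemma 1 now gives $(\lambda^\star,\tau^\star)\in\Theta$. The formula for $\nu_u^\star$ follows from $G_u(\lambda^\star)=1/(\lambda_u^\star+\tau_u^\star)$. ∎

*Proof of Corollary 1.* The Jacobian of the posterior mean is $C/\tau$, and $\|\tilde C\|\le\|C\|$. Assumption B and (14) thus bound the second derivative of the normalized single-user mutual information, locally uniformly in $\rho>0$. Hence $I_u$ is continuously differentiable, and the normalized MMSE converges locally uniformly to $M_u$.

The recursion (4) therefore converges, uniformly on $[0,\beta]^U$, to the continuous map

$$\mathcal S_u(\lambda)=\frac{\tau_uM_u(\tau_u)}{\tau_u-M_u(\tau_u)},\qquad\tau_u=\frac1{G_u(\lambda)}-\lambda_u.$$

Its fixed points are the $\lambda$-components of $\Theta$.

The map $\mathcal S$ is monotone. Indeed, $\mathcal S_u$ is the slope-to-intercept ratio of the tangent to the concave function $e^{I_u}$ at $1/\tau_u$, so it is nondecreasing in $\tau_u$. Inequality (33) holds at every base point, so $e^{J/\alpha_u}$ is concave in $\lambda_u$. The intercept-to-slope ratio of its tangent is $\tau_u$, which is thus nondecreasing in $\lambda_u$. Finally, $G_u$ is nonincreasing in the other coordinates.

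The linear MMSE bound shows that the update in (4) never exceeds $\lambda^{(1)}\le\beta\mathbf 1$. Hence $\mathcal S^t(\beta\mathbf 1)$ decreases to the largest fixed point $\bar\lambda$, and $\bar\lambda\le\liminf_L\lambda^{(1)}$. Every limit point of $\lambda^{(t)}$ as $L\to\infty$ lies between $\bar\lambda$ and $\mathcal S^{t-1}(\beta\mathbf 1)$. Together with (6), this proves (12).

Suppose $\lambda^\star$ is the unique minimizer. Proposition 1 gives $(\lambda^\star,\tau^\star)\le(\bar\lambda,\bar\tau)$. The function $\lambda\tau/(\lambda+\tau)$ is strictly increasing in $\lambda$ and nondecreasing in $\tau$. So $M_u(\bar\tau_u)=\nu_u^\star$ for all $u$ exactly when $\bar\lambda=\lambda^\star$. If $\Theta$ is a single point, Proposition 1 gives both uniqueness of the minimizer and this equality. ∎

## Appendix C: Proof of Theorem 1

### A. Rotating a Gaussian Matrix

The next lemma replaces the use of positive definiteness in [1].

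**Lemma 4.** *Let $G$ be an $N\times T$ standard Gaussian matrix independent of $s$. Let $V$ be a random $T\times T$ unitary matrix, with arbitrary dependence on $(G,s)$. On an extension of the probability space there is a standard Gaussian matrix $Z$, independent of $s$, with $\|GV-Z\|_F=\mathcal O(1)$. The constants depend only on $T$.*

*Proof.* Condition on $s$. Let $\mu$ be the law of $GV$ and $\mu_0$ the standard Gaussian law. Let $\ell$ be a real 1-Lipschitz function with $\int\ell\,d\mu_0=0$. We first show that $\ell$ is sub-Gaussian under $\mu$, with a constant depending only on $T$. By approximation, we may take $\ell$ smooth.

Fix deterministic unitaries $W,W'$. Let $e^{\mathrm i\phi_k}$, with $|\phi_k|\le\pi$, be the eigenvalues of $W^\dagger W'$. After unitary changes of variables, comparing $\ell(GW)$ with $\ell(GW')$ amounts to comparing $\ell(G)$ with $\ell(G\operatorname{diag}(e^{\mathrm i\phi_k}))$. Set

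$$b_k=\sqrt{|\phi_k|(2\pi-|\phi_k|)},\qquad H_k=\operatorname{sign}(\phi_k)\begin{pmatrix}0&b_k\\b_k&2|\phi_k|-2\pi\end{pmatrix}.$$

Both eigenvalues of $H_k$ equal $\phi_k$ modulo $2\pi$, so $e^{\mathrm iH_k}=e^{\mathrm i\phi_k}I$.

Let $g_k$ be the columns of $G$, and $g_k'$ those of an independent copy. For $0\le h\le1$, let $G_h$ have columns $[g_k,g_k']\,e^{\mathrm ihH_k}(1,0)^\top$. This path joins the two matrices. Since $(H_k)_{11}=0$, the derivative $\dot G_h$ is independent of $G_h$. Its entries are independent Gaussians with variances $b_k^2\le\pi^2\|W-W'\|$.

As in the Maurey–Pisier argument [25], Jensen's inequality along the path shows that $\ell(GW)-\ell(GW')$ has sub-Gaussian norm at most $c\|W-W'\|^{1/2}$. The unitary group has a finite entropy integral in this metric. By Dudley's tail bound [26, Thm. 8.1.6] and Gaussian concentration, $\sup_W|\ell(GW)|$ is sub-Gaussian with a constant $c_T$. This supremum dominates $|\ell(GV)|$, which proves the claim.

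Now let $\mu'\le2^k\mu$ and $\mu_0'\le2^k\mu_0$ be probability measures. The sub-Gaussian bounds give $\int\ell\,d(\mu'-\mu_0')\le c_T\sqrt{k+1}$ for every such $\ell$. By Kantorovich–Rubinstein duality and Markov's inequality, half of their mass can be coupled within distance $2c_T\sqrt{k+1}$.

Apply this successively to the normalized unmatched remainders, for $k=0,1,\dots$. The resulting coupling of $\mu$ and $\mu_0$ has distance exceeding $2c_T\sqrt k$ with probability at most $2^{-k}$. For small $\epsilon=\epsilon(T)$, the transport cost for $\exp(\epsilon\|\cdot\|_F^2)$ is thus bounded by a constant depending only on $T$. A measurable choice in $s$ of optimal couplings for this cost completes the proof. ∎

### B. The Induction

For iteration $t$, put

$$F_u=\frac{Q_u^\dagger\Sigma^{(t)}}{\langle A_u^\dagger\Sigma^{(t)}A_u\rangle},\qquad D_{uu'}=\delta_{uu'}I-F_uQ_{u'}.$$

Then $\operatorname{tr}D_{uu}=0$, and (3) becomes

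$$\tau_u^{(t)}=\sigma^2\langle F_uF_u^\dagger\rangle+\sum_{u'}\lambda_{u'}^{(t)}\langle D_{uu'}D_{uu'}^\dagger\rangle. \tag{34}$$

Since $\langle F_uQ_u\rangle=1$, the Cauchy–Schwarz inequality gives $\tau_u^{(t)}\ge\sigma^2/\|Q_u\|^2$. By induction, the SE parameters are bounded and the maps $f_{u,t}$ are uniformly Lipschitz.

The errors $\tilde\phi_u^{(t)}=f_u^{(t)}-s_u$ and $\phi_u^{(t)}=r_u^{(t)}-s_u$ are $\mathcal O(\sqrt L)$ and satisfy

$$q_u^{(t)}=O_u\tilde\phi_u^{(t)},\qquad\psi_u^{(t)}=F_un+\sum_{u'}D_{uu'}q_{u'}^{(t)},\qquad\phi_u^{(t)}=O_u^\dagger\psi_u^{(t)}.$$

We use the Haar-free representation [21], [1, Lemmas 2 and 4], suppressing the index $u$. It realizes the dynamics, jointly with $(s,n)$, as follows. For each user there are $N_u\times T$ standard Gaussian matrices $G$ and $\tilde G$, with columns $g^{(k)}$ and $\tilde g^{(k)}$. All these matrices are independent of one another and of $(s,n)$. There are also two families $(v^{(k)})_{k\le2T}$ and $(\tilde v^{(k)})_{k\le2T}$, each orthonormal for $\langle\cdot,\cdot\rangle$, such that

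$$\begin{gathered}\tilde\phi^{(t)}\in\operatorname{span}(\tilde v^{(k)}:k<2t),\qquad q^{(t)}=\sum_{k<2t}v^{(k)}\langle\tilde v^{(k)},\tilde\phi^{(t)}\rangle,\\ \psi^{(t)}\in\operatorname{span}(v^{(k)}:k\le2t),\qquad\phi^{(t)}=\sum_{k\le2t}\tilde v^{(k)}\langle v^{(k)},\psi^{(t)}\rangle,\\ v^{(2k-1)}=g^{(k)}+\mathcal O(1),\qquad\tilde v^{(2k)}=\tilde g^{(k)}+\mathcal O(1).\end{gathered} \tag{35}$$

We prove by induction on $t$ that, for every user and every $k\le T$,

$$\langle\tilde\phi^{(t)},\tilde\phi^{(t)}\rangle=\lambda^{(t)}+\mathcal O(L^{-1/2}),\qquad\langle\tilde g^{(k)},\tilde\phi^{(t)}\rangle=\mathcal O(L^{-1/2}). \tag{36}$$

For $t=1$, this follows from Assumption B and the independence of $\tilde G$ and $s$.

Assume (36) at time $t$. In (35), the even-indexed coefficients of $q^{(t)}$ are then $\mathcal O(L^{-1/2})$. By Parseval's identity, there is a random vector $a\in\mathbb C^T$ with

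$$q^{(t)}=Ga+\mathcal O(1),\qquad\|a\|^2=\lambda^{(t)}+\mathcal O(L^{-1/2}).$$

Let $g,g'$ be any two of the finitely many vectors $n/\sigma$ and $g_{u'}^{(k)}$, and let $X$ be deterministic and bounded. The Hanson–Wright inequality gives $g^\dagger Xg'=\mathbf 1_{g=g'}\operatorname{tr}X+\mathcal O(\sqrt L)$. Expand $\psi^{(t)}$ in these vectors. The coefficients from $a$ are $\mathcal O(1)$ and factor out of each quadratic form, so their dependence on the Gaussians is harmless. Using $\operatorname{tr}D_{uu}=0$ and (34), we obtain

$$\langle g^{(k)},\psi^{(t)}\rangle=\mathcal O(L^{-1/2}),\qquad\langle\psi^{(t)},\psi^{(t)}\rangle=\tau^{(t)}+\mathcal O(L^{-1/2}).$$

A second use of (35) gives a random vector $b\in\mathbb C^T$ with

$$\phi^{(t)}=\tilde Gb+\mathcal O(1),\qquad\|b\|=\sqrt{\tau^{(t)}}+\mathcal O(L^{-1/2}).$$

Choose a unitary $V$ with $b=\|b\|Ve_1$. Lemma 4 gives $\tilde GV=Z+\mathcal O(1)$, where $Z=[z_1,\dots,z_T]$ is standard Gaussian and independent of the signals. This proves (5) with $z=z_1$.

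Put $e=f_{u,t}(s_u+\sqrt{\tau^{(t)}}z_1)-s_u$, so that $\tilde\phi^{(t+1)}=e+\mathcal O(1)$. Apply the Gaussian inequality $\|X-\mathbb EX\|_{L^p}\le c\sqrt p\,\|\nabla X\|_{L^p}$ [25] conditionally on $s_u$, followed by item 3 of Assumption B. This shows that $\langle e,e\rangle$ and $\langle z_k,e\rangle$ lie within $\mathcal O(L^{-1/2})$ of their means.

The first mean is $\lambda^{(t+1)}$ by (3). The mean of $\langle z_k,e\rangle$ is zero, by independence for $k>1$, and by Stein's lemma and the definition of $\nu^{(t)}$ for $k=1$. Since $\tilde G=ZV^\dagger+\mathcal O(1)$, this proves (36) at time $t+1$. The same concentration argument, applied to $\eta_u$, gives (6). ∎

## Appendix D: Real-Valued Models

Theorem 2 also holds for real signals, real Gaussian noise and Haar orthogonal $O_u$, provided every information density, including those in Assumption C and (8), is multiplied by two. The proof changes in three places.

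1. With logarithms of densities doubled, (15) is unchanged and (14) holds without the $\tilde C$ term. The constant $\pi e$ becomes $2\pi e$.
2. We condition on $\det O_u$ and absorb a reflection into $Q_u$, so that $O_u$ is Haar on $SO(N_u)$. This group also has Poincaré constant $O(1/N_u)$ [24]. Only real symmetric matrices $\Gamma$ are needed in Proposition 2, so the phase argument is omitted.
3. In Lemma 2 we use $\varsigma=\pm1$, and take $H$ to be $\mathrm i$ times a real antisymmetric Gaussian matrix. Then $\mathbb E[HXH]=\operatorname{tr}(PX)P-PX^\top P$. The first part gives the same main terms. The second adds $\mathcal O(L)$ to $\mathbb E_H\operatorname{tr}(\ddot\Gamma C)$, and adds four terms to $\mathbb E_H\operatorname{tr}(\dot\Gamma C\dot\Gamma C)$, each bounded by $\|\Gamma\|\,\|\Gamma C\|_F\|C\|_F$. These are $o(L^2)$ in mean by (28) with $\tilde C=C$.
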